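\documentclass{amsart}
\usepackage{mathpazo,fullpage,amsmath,amsthm,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bv}{\mathbf{v}}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Direct Approach to the Algebraic Solutions of the Painlev\'e-III (D7) Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buckingham and Miller represented the algebraic solutions of the Painlev\'e-III (D7) equation by a Riemann-Hilbert problem and deduced their large-parameter asymptotics outside a bow-tie shaped region. We prove the asymptotic formula directly from the differential equation by an extremal-point argument, on the whole exterior region and with a smaller error. We also give a short, separate proof of the representation.
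\end{abstract}
\maketitle

\section{Introduction}
A generic solution of a Painlev\'e equation is a new transcendent, but for special parameter values there are also rational and algebraic solutions. These come in infinite families, and when the parameter is large their rescaled poles and zeros are seen to fill regions of definite shape. Outside such a region one expects the solution to be near an \emph{equilibrium}, that is, a root of the algebraic equation that remains when derivatives are dropped. Three lines of earlier work bear on this expectation.
\begin{itemize}
\item Steepest descent analysis of Riemann-Hilbert problems confirms it for the rational solutions of PII \cite{BM14}, PIII (D6) \cite{BoM}, and PIV \cite{BM20}. The algebraic solutions of PIII (D7) were treated in this way by Buckingham and Miller \cite{BM22}, who later took up the interior of the pole region \cite{BM24}.
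\item The same algebraic solutions can be written in terms of the Ohyama polynomials \cite{Clarkson,OKSO}, for which Harrow and Hone found a Wronskian formula \cite{HH}.
\item Exact WKB analysis \cite{KT} produces solutions near an equilibrium by Borel summation \cite{ALM,KK,Nikolaev}. To use it here, one would still have to identify the algebraic solution with such a sum and to deal with the Stokes curves.
\end{itemize}
Our purpose is to give simpler proofs of all three theorems of \cite{BM22}. The main point is that the asymptotic formula needs no Lax pair, monodromy data, $g$-function, or parametrix. It follows from the differential equation and the fact that the solution is meromorphic in $x^{1/3}$.

\subsection{The algebraic solutions}
The equation in question is
\[
u''=\frac{(u')^2}{u}-\frac{u'}{x}+\frac{8u^2+2n}{x}-\frac1u,\qquad n\in\mathbb{Z},
\]
or equivalently
\begin{equation}
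\theta^2\log u=8xu+\frac{2nx}{u}-\frac{x^2}{u^2},\qquad \theta:=x\frac{\dd}{\dd x}.
\label{eq:D7}
\end{equation}
It is classical that for each $n$ there is a solution rational in $\zeta:=x^{1/3}$ \cite[\S32.9(i)]{DLMF}. Multiplying $\zeta$ by a cube root of unity gives another one, and this is the only ambiguity.

\begin{lemma}\label{lem:unique}
A solution of \eqref{eq:D7} that is rational in $\zeta$ satisfies $u\sim A\zeta$ as $\zeta\to\infty$, where $8A^3=1$. It is determined by $n$ and $A$, and it is odd in $\zeta$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:D7} vanishes at $\zeta=\infty$, while the right side is unbounded unless $u\sim A\zeta$ with $8A^3=1$. Suppose two solutions have ratio $1+B\zeta^{-j}+\cdots$ with $B\ne0$ and $j\ge1$. Their left sides differ by $\mathcal{O}(\zeta^{-j})$ and their right sides by $24AB\zeta^{4-j}+\cdots$, which is impossible. Finally, $-u(-\zeta)$ is a solution with the same $A$.
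\end{proof}
We write $u_n(x)$ for the solution with $A=\frac12$.

\subsection{Outline of the paper}
In Section~\ref{sec:domain} we show that a WKB phase maps the exterior $\mathcal{E}$ of the bow-tie two-to-one onto the complement of a vertical segment. In Section~\ref{sec:asymptotics} we take this phase as the independent variable. The deviation of $u_n$ from equilibrium then splits into one component that grows to the right and one that grows to the left, so there can be no outermost point at which it reaches a small threshold. This proves Theorem~\ref{thm:asymptotics}, which contains \cite[Theorems 2 and 3]{BM22} and improves their error from $\mathcal{O}(n^{-1/2})$ to $\mathcal{O}(n^{-3/2})$. Section~\ref{sec:RHP} is independent of Sections~\ref{sec:domain} and \ref{sec:asymptotics}. It proves the Riemann-Hilbert representation \cite[Theorem 1]{BM22}, stated as Theorem~\ref{thm:RHP}, by reducing the problem to a finite linear system.

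The equilibrium, the bow-tie, the Riemann-Hilbert problem, and its Airy solution for $n=0$ are all due to \cite{BM22}. The phase is the usual one of \cite{KT}, and the loop in Lemma~\ref{lem:phase} has a counterpart in Iwaki's Stokes geometry for D7 \cite{Iwaki}. Lemma~\ref{lem:trap} combines familiar ideas: the exit conditions of Wa\.zewski \cite{Wazewski}, the progressive paths of WKB theory \cite{Olver}, and differentiation at an extremal point as in Jack's lemma \cite{Jack}. Treating a Schlesinger transformation as a linear system goes back to Jimbo and Miwa \cite{JM}; see also \cite{BC}.

\subsection{Notation}
The Riemann sphere is $\widehat{\mathbb{C}}$, and $I$ is the segment $[-\ii\pi,\ii\pi]$. Fractional powers are principal. Matrices and vectors are in boldface, except for the identity $\mathbb{I}$ and $\sigma_3:=\mathrm{diag}(1,-1)$. On an oriented arc, $\bPsi_+$ is the boundary value from the left and $\bPsi_-$ is that from the right.

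\section{The exterior of the bow-tie}\label{sec:domain}
We use the boundary correspondence principle in the following form. Let $D$ be a Jordan domain in $\widehat{\mathbb{C}}$, and let $F$ be continuous and finite on $\overline D$ and analytic in $D$, apart from one simple pole in $D$. \emph{If $F(\partial D)$ is a polygonal arc, then $F$ maps $D$ conformally onto the complement of that arc in $\widehat{\mathbb{C}}$.} Indeed, each value off the arc is taken exactly once, by the argument principle. A value on the arc is already taken on $\partial D$, so if it were also taken in $D$, an open set of nearby values would be taken twice.

\subsection{Parametrization of the equilibrium}
The function $c:=\cosh\omega$ maps the half-strip $\Pi:=\{\RE\omega>0,\ |\IM\omega|<\pi\}$ conformally onto $\mathbb{C}\setminus(-\infty,1]$. Define
\begin{equation}
Z(\omega):=\frac{(c-1)^{2/3}}{c-2},\qquad \phi(\omega):=\frac{3\sinh\omega}{c-2}-\omega.
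\label{eq:Zphi}
\end{equation}
Each has one pole in $\Pi$, a simple pole at the real point $\omega_0$ where $c=2$.

On $\partial\Pi$ we have $c-1=r\ee^{\pm\ii\pi}$ with $0\le r\le\infty$, so $Z=\ee^{\mp\ii\pi/3}r^{2/3}/(1+r)$. The modulus increases from $0$ to $2^{2/3}/3$ for $r\le2$, which corresponds to the left side of $\Pi$, and then decreases to $0$. Hence $Z$ maps $\Pi$ conformally onto the complement of the two segments from $0$ to $(2^{2/3}/3)\ee^{\pm\ii\pi/3}$.

Let $X$ be the cross formed by the segment with endpoints $\pm(2^{1/3}/3^{1/2})\ee^{\ii\pi/6}$ and the segment with endpoints $\pm(2^{1/3}/3^{1/2})\ee^{5\pi\ii/6}$. The relation $Y^2=Z(\omega)$ then defines $\omega$ as an even analytic function of $Y\in\widehat{\mathbb{C}}\setminus X$. The function $U(Y):=\frac12Y(c-1)^{-1/3}$ is analytic and nonzero on $\mathbb{C}\setminus X$, and
\begin{equation}
4U^2=\frac1{c-2},\qquad \frac{Y^3}{U}=\frac{2(c-1)}{c-2}.
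\label{eq:U}
\end{equation}
Thus $8U^3+2U=Y^3$, and $U\sim\frac12Y$ as $Y\to\infty$.

\subsection{The phase as a conformal map}
\begin{lemma}\label{lem:phase}
There is an arc $\gamma$ in $\Pi$ that joins the corners $\pm\ii\pi$ and meets the real axis at a single point $\omega_{\mathrm c}>\omega_0$, with the following properties. If $J$ is the domain between $\gamma$ and the left side of $\Pi$, then $\phi(\gamma)\subset I$, $\phi$ maps $J$ conformally onto $\widehat{\mathbb{C}}\setminus I$, and $\RE\phi<0$ in $\Pi\setminus\overline J$.
\end{lemma}
\begin{proof}
We have
\begin{equation}
\frac{\dd\phi}{\dd\omega}=-\left(\frac{c+1}{c-2}\right)^2,\qquad \phi(\pm\ii\pi)=\mp\ii\pi.
\label{eq:dphi}
\end{equation}
So the only critical points in $\overline\Pi$ are the corners. Moreover, $\phi$ maps the left side monotonically onto $I$ and the horizontal sides monotonically onto the half-lines $\mp\ii\pi+(-\infty,0]$, and $\RE\phi\to-\infty$ as $\RE\omega\to\infty$. By the argument principle, each value with positive real part is taken exactly once in $\Pi$. Those close to $\pm\ii\pi$ are taken near the corners, where $\phi$ opens a right angle to $5\pi/2$. By the open mapping theorem, $\phi$ therefore omits $\pm\ii\pi$ in $\Pi$.

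On $(\omega_0,\infty)$, $\phi$ decreases from $+\infty$ to $-\infty$; let $\omega_{\mathrm c}$ be its zero. Follow the level curve $\RE\phi=0$ from $\omega_{\mathrm c}$ as $\IM\phi$ increases from $0$ to $\pi$. The curve stays bounded and away from $\omega_0$, and it does not return to the real axis. While $\IM\phi<\pi$ it could meet $\partial\Pi$ only on the open left side. This does not happen, because near that side the level set consists of the side alone. The curve therefore tends to the only point of $\overline\Pi$ where $\phi=\ii\pi$, namely $-\ii\pi$. Let $\gamma$ be the union of this curve and its mirror image.

Now $\omega_0\in J$ and $\phi(\partial J)=I$, so the boundary correspondence principle applies. The last assertion is the maximum principle for $\RE\phi$ on $\Pi\setminus\overline J$.
\end{proof}

\subsection{The boundary curve}\label{sec:boundary}
Define
\[
\mathcal{E}:=\{Y\in\mathbb{C}:Y^2\in Z(J)\},\qquad y_{\mathrm c}:=Z(\omega_{\mathrm c})^{3/2}\approx0.29177.
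\]
The boundary of $\mathcal{E}$ consists of $X$ and the two arcs on which $Y^2\in Z(\gamma)$. These arcs join the tips of $X$ and cross the real axis at $\pm y_{\mathrm c}^{1/3}$. So $\mathbb{C}\setminus\mathcal{E}$ is a bow-tie, made of two curvilinear triangles meeting at the origin.

We check that this is the region of \cite{BM22}. There the boundary is specified by $L(s(Y))=0$, where $s(Y)$ is the root of $s(s-1)^2=-Y^6$ that behaves as $-Y^2$ at infinity and, up to sign,
\[
L(s)=\RE\int_s^{d}\frac{\mu-d}{\mu}\,\tau\,\dd\mu,\qquad \tau:=\left(1-\frac s\mu\right)^{1/2},\quad d:=\frac{1-s}2.
\]
In our variables $s=-4U^2=1/(2-c)$. The integrand has the primitive $(\mu-s+1)\tau+\frac12\log\frac{\tau-1}{\tau+1}$. At the lower limit $\tau=0$, and at the upper limit $\tau=\pm\coth(\omega/2)$, so $L=\pm\frac12\RE\phi$. By Lemma~\ref{lem:phase}, the zero set of $L(s(Y))$ off $X$ consists of the two arcs above and of four unbounded arcs in $\mathcal{E}$ on which $\phi\in\ii\mathbb{R}\setminus I$. Hence $\mathcal{E}$ is the exterior of the same bow-tie. The unbounded arcs will require no special treatment.

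\section{Asymptotic analysis of $u_n(x)$ for large $n$}\label{sec:asymptotics}
\subsection{The rescaled equation}
For $n\ge1$ put $\zeta=n^{1/2}Y$ and
\[
f:=\frac{u_n(n^{3/2}Y^3)}{n^{1/2}U(Y)}.
\]
This is an even meromorphic function of $Y\in\mathcal{E}\cup\{\infty\}$. By Lemma~\ref{lem:phase} we may regard it as a meromorphic function of $w:=\phi(\omega)$ on $\Omega:=\widehat{\mathbb{C}}\setminus I$, with $f(\infty)=1$. In this section primes denote $\dd/\dd w$.

Since $x=n^{3/2}Z^{3/2}$, \eqref{eq:Zphi} and \eqref{eq:dphi} give
\[
\frac{\dd\log x}{\dd\omega}=-\frac{(c+1)\sinh\omega}{2(c-1)(c-2)},\qquad\text{so}\qquad \theta=k\frac{\dd}{\dd w},\quad k:=\frac{2\sinh\omega}{c-2}.
\]
By \eqref{eq:U}, the right side of \eqref{eq:D7} is
\[
\frac{4n^2(c-1)}{(c-2)^2}\left(f+\frac{c-2}f-\frac{c-1}{f^2}\right).
\]
Dividing \eqref{eq:D7} by $k^2=4(c^2-1)/(c-2)^2$, we obtain
\begin{equation}
(\log f)''+\alpha(\log f)'+\beta=n^2(f-1)\,\frac{f^2+f+c-1}{(c+1)f^2},
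\label{eq:f}
\end{equation}
where $\alpha:=k'/k$ and $\beta:=(\log U)''+\alpha(\log U)'$. The functions $k$ and $U^2$ are analytic and nonzero on $\Omega$, except for simple poles at $\infty$. Hence $\alpha$ and $\beta$ are analytic on all of $\Omega$, as are $c$ and $1/(c+1)$. None of them depends on $n$.

Now set
\[
g:=f-1,\qquad h:=\frac{f'}{nf},\qquad p:=g+h,\qquad q:=g-h,\qquad M:=\max(|p|,|q|).
\]
The functions $p$ and $q$ are meromorphic on $\Omega$ and vanish at $\infty$, and $|g|,|h|\le M$. The last fraction in \eqref{eq:f} equals $1$ at $f=1$. So on any compact set $K\subset\Omega$, wherever $M\le\frac12$,
\[
\frac{g'}n=h+gh,\qquad \frac{h'}n=g+\mathcal{O}(g^2)-\frac{\alpha h}n-\frac\beta{n^2}.
\]
Adding and subtracting, we find a constant $C>0$, depending only on $K$, such that
\begin{equation}
\left|\frac{p'}n-p\right|,\ \left|\frac{q'}n+q\right|\le C\left(M^2+\frac Mn+\frac1{n^2}\right)\quad\text{at all points of $K$ where $M\le\tfrac12$}.
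\label{eq:system}
\end{equation}

\subsection{The extremal-point argument}
For $0<\delta\le1$ let
\[
\rho(w):=\delta^{-1}|\RE w|+|\IM w|,\qquad K_\delta:=\{\rho\ge\pi+\delta\}\cup\{\infty\}.
\]
This compact subset of $\Omega$ is the exterior of a thin rhombus. The rhombi shrink to $I$ as $\delta\downarrow0$, so every compact subset of $\Omega$ lies in some $K_\delta$.

\begin{lemma}\label{lem:trap}
Let $p,q$ be meromorphic on $\Omega$ and vanish at $\infty$, let $M=\max(|p|,|q|)$, and let $n,\eta>0$. Suppose that $|p'/n-p|$ and $|q'/n+q|$ are at most $\delta\eta/4$ at every point of $K_\delta$ where $M=\eta$. Then $M<\eta$ on $K_\delta$.
\end{lemma}
\begin{proof}
The function $M$ is continuous with values in $[0,\infty]$, and $M(\infty)=0$. If the conclusion fails, then $\{w\in K_\delta:M(w)\ge\eta\}$ is a nonempty compact subset of $\mathbb{C}$. Let $w_0$ maximize $\rho$ on it. Choose $\sigma\in\{1,-1\}$ with $\sigma\IM w_0\ge0$, and put $e_\pm:=\pm\delta+2\ii\sigma$. For $t>0$,
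\[
\rho(w_0+te_\pm)\ge\rho(w_0)-t+2t>\rho(w_0),
\]
so $M(w_0+te_\pm)<\eta$. Letting $t\downarrow0$ shows that $M(w_0)=\eta$; in particular, $w_0$ is not a pole. If $|p(w_0)|=\eta$, then since $|e_+|<3$,
\[
\frac{\dd}{\dd t}\log|p(w_0+te_+)|\Big|_{t=0}=\RE\left(e_+\frac{p'(w_0)}{p(w_0)}\right)\ge n\left(\delta-\frac{3\delta}4\right)>0.
\]
This contradicts $M(w_0+te_+)<\eta$. If $|q(w_0)|=\eta$, the same computation applies to $q$ and $e_-$.
\end{proof}

\subsection{The asymptotic formula}
Fix $\delta$, take $C$ from \eqref{eq:system} for $K=K_\delta$, and put $\eta:=8C/(\delta n^2)$. For large $n$ we have $\eta\le\frac12$ and $C(\eta+n^{-1})\le\delta/8$. The bound in \eqref{eq:system} is then at most $\delta\eta/4$ wherever $M=\eta$, and Lemma~\ref{lem:trap} gives
\[
|f-1|<\frac{8C}{\delta n^2}\quad\text{on }K_\delta.
\]
In particular $f$ has no poles or zeros there. The difference $n^{-1/2}u_n-U=U\cdot(f-1)$ is therefore $\mathcal{O}(n^{-2})$ on compact subsets of $\mathcal{E}$. It is analytic at $Y=\infty$, so by the maximum principle its bound on a large circle also holds outside that circle. Together with Section~\ref{sec:boundary}, this establishes our first theorem.

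\begin{theorem}\label{thm:asymptotics}
Let $U(Y)$ be the root of $8U^3+2U=Y^3$ that is analytic on $\mathcal{E}$ with $U\sim\frac12Y$ at infinity. On any closed subset of $\mathbb{C}$ contained in $\mathcal{E}$, bounded or not,
\[
u_n(n^{3/2}Y^3)=n^{1/2}U(Y)+\mathcal{O}(n^{-3/2})
\]
uniformly as $n\to+\infty$, and $u_n(n^{3/2}Y^3)$ has neither poles nor zeros once $n$ is large. In particular, for each $\delta>0$ the formula holds uniformly for real $y=Y^3\ge y_{\mathrm c}+\delta$, with $U$ the positive root. The set $\mathbb{C}\setminus\mathcal{E}$ is a compact bow-tie, bounded by the two segments of $X$ and by two arcs on which $L(s(Y))=0$.
\end{theorem}
As in \cite{BM22}, the absence of poles and zeros comes from the uniform estimate, so the threshold for $n$ depends on the subset.

\section{The Riemann-Hilbert representation}\label{sec:RHP}
\subsection{Formulation}
Let $x>0$, $\zeta=x^{1/3}>0$, and $n\in\mathbb{Z}$. Put $\kappa:=(-1)^n$ and $z:=\ii\lambda/x$. The jump contour in the $\lambda$-plane has five arcs. The right and left unit semicircles $C^+$ and $C^-$ run from $\ii$ to $-\ii$, the segment $\Sigma_0^+$ from $\ii$ to $0$, the ray $\Sigma_\infty^+$ from $\ii$ to $\ii\infty$, and the ray $\Sigma_\infty^-$ from $-\ii\infty$ to $-\ii$. The complement consists of a slit disk $D_0$ and the domains $D_\infty^\pm:=\{|\lambda|>1,\ \pm\RE\lambda>0\}$. On $\Sigma_\infty^-$, $C^-$, $C^+$, $\Sigma_0^+$, $\Sigma_\infty^+$, in this order, let $\mathbf{V}$ equal
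\[
\begin{bmatrix}1&-\ii\\0&1\end{bmatrix},\quad
\begin{bmatrix}0&\ee^{-\ii\pi/3}\\\ee^{-2\pi\ii/3}&\ee^{-5\pi\ii/6}\end{bmatrix},\quad
\begin{bmatrix}\ee^{-5\pi\ii/6}&0\\\ee^{\ii\pi/3}&\ee^{5\pi\ii/6}\end{bmatrix},\quad
\begin{bmatrix}1&\ee^{-\ii\pi/6}\\\ee^{-5\pi\ii/6}&0\end{bmatrix},\quad
\begin{bmatrix}1&0\\\ii&1\end{bmatrix},
\]
and set $\mathbf{E}:=\frac1{\sqrt2}\left[\begin{smallmatrix}1&\ee^{\ii\pi/3}\\\ee^{2\pi\ii/3}&1\end{smallmatrix}\right]$. The problem posed in \cite{BM22} is the following.

\begin{rhp}\label{rhp}
Find a $2\times2$ matrix $\mathbf{W}(\lambda)$, analytic off the contour and with continuous boundary values away from $\lambda=0$, such that:
\begin{itemize}
\item The matrix $\bPsi:=\mathbf{W}\ee^{(-x^2z+\ii z^{-1/2})\sigma_3}$ satisfies $\bPsi_+=\bPsi_-\mathbf{V}$ on $C^\pm\cup\Sigma_\infty^-$ and $\bPsi_+=\kappa\bPsi_-\mathbf{V}$ on $\Sigma_0^+\cup\Sigma_\infty^+$.
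\item $\mathbf{W}z^{n\sigma_3/2}\to\mathbb{I}$ as $\lambda\to\infty$.
\item The limit $\mathbf{B}:=\lim_{\lambda\to0}\mathbf{W}\mathbf{E}z^{-\kappa\sigma_3/4}$ exists.
\end{itemize}
\end{rhp}
By Liouville's theorem, a solution has unit determinant and is unique. Dropping right factors that tend to $\mathbb{I}$, we may write the last two conditions as
\begin{equation}
\bPsi\ee^{x^2z\sigma_3}z^{n\sigma_3/2}\to\mathbb{I}\quad(z\to\infty),\qquad
\bPsi\ee^{-\ii z^{-1/2}\sigma_3}\mathbf{E}z^{-\kappa\sigma_3/4}\to\mathbf{B}\quad(z\to0).
\label{eq:conditions}
\end{equation}

\subsection{The solution for $n=0$}
Put $\bGam:=\ee^{-3\zeta^2\sigma_3/2}$, $r:=(\frac32x^2z)^{2/3}$, and $\xi:=r\cdot(1-\zeta^{-4}z^{-1})$. For $j\in\mathbb{Z}/3\mathbb{Z}$ define
\[
\bv_j:=\sqrt\pi\,\bGam\begin{bmatrix}1&1\\-1&1\end{bmatrix}\begin{bmatrix}r^{1/4}f_j(\xi)\\-r^{-1/4}f_j'(\xi)\end{bmatrix},\qquad f_j(\xi):=\ee^{2\pi\ii j/3}\Ai(\ee^{2\pi\ii j/3}\xi).
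\]
The Airy connection formula \cite[Eqn.\ 9.2.12]{DLMF} says that $\bv_{-1}+\bv_0+\bv_1=\mathbf{0}$. Continuation around $z=0$ multiplies $\xi$ by $\ee^{-2\pi\ii/3}$ and $r^{1/4}$ by $\ee^{\ii\pi/3}$, so $\bv_j(\ee^{2\pi\ii}z)=-\bv_{j-1}(z)$. Let
\[
\bPsi^{(0)}:=[\bv_0,-\ii\bv_{-1}]\ \text{ on }D_\infty^+,\qquad[\bv_0,\ii\bv_1]\ \text{ on }D_\infty^-,\qquad[\ee^{-\ii\pi/6}\bv_1,\ee^{2\pi\ii/3}\bv_{-1}]\ \text{ on }D_0.
\]
The jumps on $\Sigma_\infty^-$ and $C^\pm$ follow on substituting $\bv_0=-\bv_1-\bv_{-1}$. So do those on $\Sigma_0^+$ and $\Sigma_\infty^+$. Indeed, with all vectors evaluated at $\arg z=-\pi$, these two jumps read
\[
-[\ee^{-\ii\pi/6}\bv_0,\ee^{2\pi\ii/3}\bv_1]=[\ee^{-\ii\pi/6}\bv_1,\ee^{2\pi\ii/3}\bv_{-1}]\mathbf{V}\quad\text{and}\quad[\bv_0,\ii\bv_1]=[-\bv_{-1},\ii\bv_1]\mathbf{V}.
\]

For $|\arg t|$ bounded away from $\pi$, both $2\sqrt\pi\,t^{1/4}\Ai(t)$ and $-2\sqrt\pi\,t^{-1/4}\Ai'(t)$ are asymptotic, as $t\to\infty$, to $\ee^{-2t^{3/2}/3}$ times a real series in $t^{-3/2}$ with leading term $1$ \cite[Eqns.\ 9.7.5--6]{DLMF}. This covers every Airy function in $\bPsi^{(0)}$ as $z\to\infty$ or $z\to0$. At infinity we have $\frac23t^{3/2}=\pm x^2z(1-\zeta^{-4}z^{-1})^{3/2}=\pm(x^2z-\frac32\zeta^2+\cdots)$, and both $D_\infty^\pm$ yield the same expansion
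\begin{equation}
\bPsi^{(0)}\sim\bGam\mathbf{F}(z)\bGam^{-1}\ee^{-x^2z\sigma_3}.
\label{eq:F}
\end{equation}
Here $\mathbf{F}=\mathbb{I}+\cdots$ is a series in $z^{-1}$ whose coefficients are real Laurent polynomials in $\zeta$. At the origin we have $\frac23t^{3/2}=\mp\ii z^{-1/2}(1-\zeta^4z)^{3/2}$, so
\[
\bPsi^{(0)}\ee^{-\ii z^{-1/2}\sigma_3}\sim\frac12\bGam\begin{bmatrix}1&1\\-1&1\end{bmatrix}(\ee^{7\pi\ii/12}\zeta z^{1/4})^{\sigma_3}\begin{bmatrix}\chi_1(z^{1/2})&\ee^{-2\pi\ii/3}\chi_1(-z^{1/2})\\\ee^{-\ii\pi/3}\chi_2(z^{1/2})&\chi_2(-z^{1/2})\end{bmatrix}
\]
for power series $\chi_1,\chi_2$ with constant term $1$. The last matrix times $\mathbf{E}$ has diagonal entries that are even in $z^{1/2}$ and off-diagonal entries that are odd. Conjugating it by $z^{\sigma_3/4}$ therefore gives a power series in $z$ whose constant term is lower triangular and invertible. Thus
\begin{equation}
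\bPsi^{(0)}\sim\bGam\mathbf{G}(z)z^{\sigma_3/4}\mathbf{E}^{-1}\ee^{\ii z^{-1/2}\sigma_3},
\label{eq:G}
\end{equation}
where $\mathbf{G}$ is a power series in $z$, $\mathbf{G}(0)$ is invertible, and its second column is a multiple of $(1,1)^\top$. So $\bPsi^{(0)}$ solves the problem for $n=0$. Like the Airy expansions, \eqref{eq:F} and \eqref{eq:G} can be differentiated in $z$ and $x$.

\subsection{Reduction to a linear system}
Let $\varepsilon\in\{0,1\}$ have the parity of $n$, and put $m:=(|n|+\varepsilon)/2$. The analyticity and jump conditions say exactly that
\[
\bPsi=z^{-\varepsilon/2}\bGam\mathbf{P}(z)\bGam^{-1}\bPsi^{(0)}
\]
with $\mathbf{P}$ analytic for $z\ne0$. By \eqref{eq:F} and \eqref{eq:G}, the conditions \eqref{eq:conditions} force $\mathbf{P}$ to be a polynomial of degree at most $m$. For such a polynomial they are equivalent to
\begin{equation}
z^{-\varepsilon/2}\mathbf{P}(z)\mathbf{F}(z)z^{n\sigma_3/2}=\mathbb{I}+\mathcal{O}(z^{-1}),\qquad\text{and}\qquad\mathbf{P}(0)\begin{bmatrix}1\\1\end{bmatrix}=\mathbf{0}\ \text{ if $n$ is odd}.
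\label{eq:linear}
\end{equation}
The two columns of the first expression begin with the powers $z^{(|n|+n)/2}$ and $z^{(|n|-n)/2}$. So \eqref{eq:linear} imposes $|n|+2+\varepsilon=2m+2$ linear equations on the $2m+2$ coefficients in each row of $\mathbf{P}$. This is a square system whose entries are real Laurent polynomials in $\zeta$.

Suppose that Riemann-Hilbert Problem~\ref{rhp} is solvable at some $x_0>0$. The solution is unique, so the determinant of the system is nonzero at $x_0$. By Cramer's rule the problem is then solvable for all but finitely many $x>0$, and the coefficients of $\mathbf{P}$ lie in $\mathbb{R}(\zeta)$ and are regular at $x_0$. Consequently
\begin{equation}
\bPsi\sim\mathbf{S}_\infty(z)z^{-n\sigma_3/2}\ee^{-x^2z\sigma_3}\quad(z\to\infty),\qquad
\bPsi\sim\mathbf{S}_0(z)z^{\kappa\sigma_3/4}\mathbf{E}^{-1}\ee^{\ii z^{-1/2}\sigma_3}\quad(z\to0),
\label{eq:S}
\end{equation}
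where $\bGam^{-1}\mathbf{S}_\infty\bGam=\mathbb{I}+\cdots$ is a series in $z^{-1}$ over $\mathbb{R}(\zeta)$ and $\mathbf{S}_0=\mathbf{B}+\cdots$ is a series in $z$.

\subsection{The differential equation}
Take $z$ and $T:=x^2$ as independent variables. The jumps are constant, so $\bPsi_T\bPsi^{-1}$ and $\bPsi_z\bPsi^{-1}$ are analytic for $z\neq0$. By \eqref{eq:S} and Liouville's theorem they form the following version of the Lax pair of \cite{KV}:
\[
\bPsi_T\bPsi^{-1}=-z\sigma_3+\mathbf{Q},\qquad\bPsi_z\bPsi^{-1}=-T\sigma_3+\frac{T\mathbf{Q}-\frac n2\sigma_3}z+\frac{\mathbf{N}}{z^2},\qquad
\mathbf{Q}=\begin{bmatrix}0&q_1\\q_2&0\end{bmatrix},\quad\mathbf{N}=\begin{bmatrix}a&b_1\\b_2&-a\end{bmatrix}.
\]
Reading off $a$ from the expansion at infinity shows that $a\in\mathbb{R}(\zeta)$, since conjugation by $\bGam$ leaves diagonal entries unchanged. The expansion at the origin gives
\[
\bPsi_z\bPsi^{-1}=\mathbf{S}_0\left(\frac{\kappa\sigma_3}{4z}-\frac{\ii}{2z^{3/2}}\begin{bmatrix}0&\ee^{\ii\pi/3}z^{\kappa/2}\\\ee^{-\ii\pi/3}z^{-\kappa/2}&0\end{bmatrix}\right)\mathbf{S}_0^{-1}+\mathcal{O}(1).
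\]
Since $\det\mathbf{B}=1$, it follows that
\begin{equation}
2xa=\begin{cases}\ee^{-5\pi\ii/6}xB_{12}B_{22},&n\text{ even},\\\ee^{5\pi\ii/6}xB_{11}B_{21},&n\text{ odd}.\end{cases}
\label{eq:formula}
\end{equation}
It also follows that $\operatorname{tr}\big[(\bPsi_z\bPsi^{-1})^2\big]=-\frac12z^{-3}+\mathcal{O}(z^{-2})$. With $\nu:=q_1b_2+q_2b_1$, this means
\[
b_1b_2=-a^2,\qquad T\nu-na=-\tfrac14.
\]
The compatibility condition of the pair is
\[
(Tq_1)_T=nq_1-2b_1,\quad(Tq_2)_T=-nq_2+2b_2,\quad a_T=q_1b_2-q_2b_1,\quad(b_1)_T=-2aq_1,\quad(b_2)_T=2aq_2.
\]
Hence $(Ta_T)_T=n\nu+4a^2+4Taq_1q_2$ and $a_T^2=\nu^2+4a^2q_1q_2$. Eliminating $q_1q_2$ and then $\nu$ leaves
\[
a(Ta_T)_T-Ta_T^2=4a^3+\frac{4na-1}{16T}.
\]
In particular $a\not\equiv0$. Multiplying by $4T/a^2$ turns this equation into \eqref{eq:D7} for $u=2xa$. This solution lies in $\mathbb{R}(\zeta)$, so its constant $A$ in Lemma~\ref{lem:unique} is real and equals $\frac12$. We have arrived at the second theorem.

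\begin{theorem}\label{thm:RHP}
If Riemann-Hilbert Problem~\ref{rhp} is solvable for given $n\in\mathbb{Z}$ and $x>0$, then the right side of \eqref{eq:formula} equals $u_n(x)$, the value of the algebraic solution singled out by Lemma~\ref{lem:unique}.
\end{theorem}

Finally, for every $n$ the hypothesis holds at all but finitely many $x>0$. If $\bPsi$ is a solution for $n$ at a point where $u_n\ne0$, then $z^{-1/2}(\mathrm{diag}(0,z)+\mathbf{C})\bPsi$ is a solution for $n+1$ with a suitable $\mathbf{C}$ independent of $z$. The condition at infinity prescribes the first column of $\mathbf{C}$. The condition at the origin asks that $\mathbf{C}$ annihilate the column of $\mathbf{B}$ occurring in \eqref{eq:formula}, and this determines the second column because both entries of that vector are nonzero. Exchanging the two indices gives the step to $n-1$, and induction from $n=0$ proves the claim.

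\begin{thebibliography}{99}
\bibitem{ALM} M. Alameddine, S. Laub, and O. Marchal, ``Borel summation, exact WKB and the direct monodromy problem for the six Painlev\'e equations,'' arXiv:2612.07304.
\bibitem{BC} M. Bertola and M. Cafasso, ``Darboux transformations and random point processes,'' arXiv:1401.4752.
\bibitem{BoM} T. Bothner and P. D. Miller, ``Rational solutions of the Painlev\'e-III equation: large parameter asymptotics,'' arXiv:1808.01421.
\bibitem{BM14} R. J. Buckingham and P. D. Miller, ``Large-degree asymptotics of rational Painlev\'e-II functions: noncritical behaviour,'' \emph{Nonlinearity} \textbf{27}, 2489--2577, 2014.
\bibitem{BM20} R. J. Buckingham and P. D. Miller, ``Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method,'' arXiv:2008.00600.
\bibitem{BM22} R. J. Buckingham and P. D. Miller, ``On the algebraic solutions of the Painlev\'e-III (D7) equation,'' \emph{Physica D} \textbf{441}, 133493, 2022; arXiv:2202.04217.
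\bibitem{BM24} R. J. Buckingham and P. D. Miller, ``Differential equations for approximate solutions of Painlev\'e equations: application to the algebraic solutions of the Painlev\'e-III (D$_7$) equation,'' \emph{SIGMA} \textbf{20}, 008, 2024.
\bibitem{Clarkson} P. A. Clarkson, ``The third Painlev\'e equation and associated special polynomials,'' \emph{J. Phys. A} \textbf{36}, 9507--9532, 2003.
\bibitem{HH} J. W. E. Harrow and A. N. W. Hone, ``Confluent Darboux transformations and Wronskians for algebraic solutions of the Painlev\'e III ($D_7$) equation,'' arXiv:2503.12696.
\bibitem{Iwaki} K. Iwaki, ``On WKB theoretic transformations for Painlev\'e transcendents on degenerate Stokes segments,'' arXiv:1312.1874.
\bibitem{Jack} I. S. Jack, ``Functions starlike and convex of order $\alpha$,'' \emph{J. London Math. Soc. (2)} \textbf{3}, 469--474, 1971.
\bibitem{JM} M. Jimbo and T. Miwa, ``Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II,'' \emph{Physica D} \textbf{2}, 407--448, 1981.
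\bibitem{KK} S. Kamimoto and T. Koike, ``On the Borel summability of 0-parameter solutions of nonlinear ordinary differential equations,'' \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B40}, 191--212, 2013.
\bibitem{KT} T. Kawai and Y. Takei, ``WKB analysis of Painlev\'e transcendents with a large parameter. I,'' \emph{Adv. Math.} \textbf{118}, 1--33, 1996.
\bibitem{KV} A. V. Kitaev and A. H. Vartanian, ``Connection formulae for asymptotics of solutions of the degenerate third Painlev\'e equation: I,'' \emph{Inverse Problems} \textbf{20}, 1165--1206, 2004.
\bibitem{Nikolaev} N. Nikolaev, ``Borel summability for nonlinear differential systems on characteristic domains,'' arXiv:2201.04526.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.
\bibitem{OKSO} Y. Ohyama, H. Kawamuko, H. Sakai, and K. Okamoto, ``Studies on the Painlev\'e equations. V,'' \emph{J. Math. Sci. Univ. Tokyo} \textbf{13}, 145--204, 2006.
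\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.
\bibitem{Wazewski} T. Wa\.zewski, ``Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires,'' \emph{Ann. Soc. Polon. Math.} \textbf{20}, 279--313, 1947.
\end{thebibliography}
\end{document}
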